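# All thermal RG flows of the dilaton model in extended SUGRA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the static planar black holes of the dilaton truncation of $\mathcal N=2$ supergravity with dyonic Fayet–Iliopoulos (FI) terms, for all parameters of the model and every triple-trace coupling. At each temperature there is exactly one hairy black brane beyond a critical coupling, and none otherwise. The critical couplings are fixed by the smallest superpotential. For electric gauging with hair parameter $\nu>2$, a unique hairy brane exists at every coupling except the supersymmetric one, while the known exact solution covers a single coupling. We show that every hairy brane has exactly one growing plane-symmetric mode. We also construct exact neutral black branes with two independent dilatons, together with their thermal superpotential and $\beta$-functions.

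## 1 Introduction

In AdS-CFT duality [1], the radial evolution of a bulk scalar describes a renormalization group (RG) flow [2], and a planar horizon places that flow at finite temperature. A scalar of mass $m^2L^2=-2$ in AdS$_4$ admits a one-parameter family of boundary conditions that preserve conformal symmetry. The parameter $\lambda$ is a triple-trace coupling [3]. To know the thermal flows of such a theory, one must know its black branes as a function of $\lambda$.

Anabalón, Astefanesei, Choque, Gallerati and Trigiante [4] obtained an exact thermal flow in $\mathcal N=2$ gauged supergravity, with its superpotential, $\beta$-function and $c$-function. The geometry belongs to the families of [5,6] (see also [7]), and the spherical case is treated in [8]. It requires $\nu>2$, and its ansatz fixes $\lambda$ to one value. The ansatz cannot decide whether other flows exist at that value, or what happens at any other.

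Away from exact solutions, hairy black holes with these boundary conditions were found numerically in [9]. Hertog conjectured that hair is absent when the energy is bounded below [10], and energy bounds were related to superpotentials in [11]. Hairy branes of a conformal theory were studied as "conformal order" by Buchel, whose numerical examples are unstable [12]. Herzog and Stergiou showed that such branes in Einstein-scalar gravity have less entropy than the Schwarzschild brane [13]. We know of no earlier result that counts the hairy branes of the model of [4].

Here we give that count for all $\nu>1$, all dyonic gaugings and all $\lambda$. The main step is to prove that $\lambda$ is strictly monotonic in the horizon value of the dilaton. We also extend the exact solution of [4] to two running couplings.

Section 2 describes the model. Section 3 states and proves the classification. Section 4 treats the holographic consequences and the two-dilaton solution, and Section 5 discusses the scope of the results.

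## 2 Gauged supergravity framework

### 2.1 The model

We use mostly plus signature and set $L=1$. The dilaton truncation of [4,5] is

$$I=\frac1{8\pi G}\int d^4x\sqrt{-g}\Big(\frac R2-\frac12(\partial\varphi)^2-V\Big),\qquad V=\cos^2\!\omega\,Q(\varphi)+\sin^2\!\omega\,Q(-\varphi),\tag{2.1}$$

$$Q=-\frac1{\nu^2}\Big[\tfrac{(\nu-1)(\nu-2)}2e^{(\nu+1)\ell\varphi}+2(\nu^2-1)e^{\ell\varphi}+\tfrac{(\nu+1)(\nu+2)}2e^{-(\nu-1)\ell\varphi}\Big].$$

Here $\nu>1$, $\ell=\sqrt{2/(\nu^2-1)}$ and $0\le\omega\le\pi/2$. The magnetic FI parameter of [4] is $\alpha=\sin\omega$. Near the vacuum, $V=-3-\varphi^2+O(\varphi^4)$. The duality $(\varphi,\omega)\to(-\varphi,\pi/2-\omega)$ lets us restrict to $\varphi>0$.

### 2.2 Properties of the potential

A prime denotes $d/d\varphi$. Define

$$P=-V,\qquad U=P'/P,\qquad w=e^{\nu\ell\varphi}.$$

**Critical points.** Differentiation gives

$$P'=\frac{w-1}{\nu^2\ell\,w}\Big[\cos^2\!\omega\,e^{\ell\varphi}\big(\nu+2+(\nu-2)w\big)+\sin^2\!\omega\,e^{-\ell\varphi}\big((\nu+2)w+\nu-2\big)\Big].$$

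If $\nu\ge2$ or $\omega=\pi/2$, this is positive for all $\varphi>0$, and we set $\varphi_*=\infty$. Otherwise, the ratio

$$e^{2\ell\varphi}\,\frac{(2-\nu)w-\nu-2}{(\nu+2)w+\nu-2}$$

is negative up to $w=(2+\nu)/(2-\nu)$ and then increases to infinity. So $P'$ has one positive zero $\varphi_*$ and is negative beyond it. In all cases $P>0$ and $U>0$ on $(0,\varphi_*)$.

**Case $\nu>2$.** Now $P$ is a positive combination of exponentials $e^{k\varphi}$ with $|k|\le(\nu+1)\ell<\sqrt6$. The functions $U$ and $U'$ are a weighted mean and variance of $k$. Hence

$$0<U'<6-U^2,\qquad \sup U<\sqrt6 .\tag{2.2}$$

**Case $\nu\le2$.** The function $\frac23Q-Q''$ is a combination of three exponentials with a double zero at the origin. A nonzero combination of this kind has at most two real zeros, counted with multiplicity. For $\nu<2$ its leading coefficient is negative, and for $\nu=2$ it vanishes identically. It is therefore nowhere positive, so $P''\le\frac23P$. Since $U(0)=0$, on $(0,\varphi_*)$ we obtain

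$$U'+U^2\le\tfrac23,\qquad U^2<\tfrac23 .\tag{2.3}$$

### 2.3 The known exact flows

The electric and magnetic superpotentials are

$$W_\pm=\frac1\nu\Big[(\nu+1)e^{\mp(\nu-1)\ell\varphi/2}+(\nu-1)e^{\pm(\nu+1)\ell\varphi/2}\Big],\qquad \tfrac12W_\pm'^2-\tfrac34W_\pm^2=Q(\pm\varphi).$$

Their logarithmic derivatives are increasing functions:

$$p_\pm\equiv\frac{2W'_\pm}{W_\pm}=\frac2\ell\,\frac{w-1}{(\nu\mp1)w+\nu\pm1}=\varphi\pm\frac\ell2\varphi^2+O(\varphi^3).\tag{2.4}$$

For the metric

$$ds^2=e^{2A}\big(-f\,dt^2+dx_1^2+dx_2^2\big)+\frac{du^2}f,\tag{2.5}$$

the two families of [4,5] have $\partial_uA=W/2$ and $\partial_u\varphi=-W'$, with

$$\begin{aligned}\text{(I)}\quad&W=W_+,&f&=\cos^2\!\omega+\sin^2\!\omega\,f_0(-\varphi),\\ \text{(II)}\quad&W=W_-,&f&=\sin^2\!\omega+\cos^2\!\omega\,f_0(\varphi).\end{aligned}$$

The function $f_0$ is determined by

$$f_0(0)=1,\qquad f_0'=\frac{4\ell(4-\nu^2)}{\nu^2}\,e^{2\ell\varphi}\sinh^2\frac{\nu\ell\varphi}2 .$$

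Family II with $\omega=0$ and $\nu>2$ is the black hole studied in [4].

We will use horizonless members of these families for comparison. For $\varphi>0$, family I has $f\ge1$ and $f'\ge0$ when $\nu\ge2$. Family II has the same properties when $\nu\le2$.

## 3 Hairy black branes at arbitrary triple-trace coupling

By a black brane we mean a solution (2.5), with $\varphi=\varphi(u)$, that is smooth on and outside a nondegenerate horizon and has the asymptotics

$$f\to1,\qquad\partial_uA\to1,\qquad\varphi=\varphi_0e^{-A}+\varphi_1e^{-2A}+\dots,\qquad\varphi_1=\lambda\varphi_0^2.\tag{3.1}$$

It is hairy if $\varphi\not\equiv0$. The solution of [4] has $\lambda=-\ell/2$. The supersymmetric domain wall of the electric theory has $\lambda=\ell/2$.

**Theorem 1.** *For every $\nu>1$ and $\omega\in[0,\pi/2]$ there is a finite number $\lambda_c(\nu,\omega)$ with the following properties.*

*(a) At each temperature $T>0$ there is exactly one hairy black brane with $\varphi>0$ if $\lambda<\lambda_c(\nu,\omega)$. There is exactly one with $\varphi<0$ if $\lambda>-\lambda_c(\nu,\frac\pi2-\omega)$. There are no other hairy black branes.*

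*(b) The equation $\frac12W'^2-\frac34W^2=V$ has a smallest positive solution on $(0,\varphi_*)$, and its expansion is*

$$W_c=2+\tfrac12\varphi^2+\tfrac13\lambda_c\varphi^3+O(\varphi^4).$$

*(c) One has $\lambda_c\le\frac\ell2\cos2\omega$, so the two ranges in (a) are disjoint. Moreover,*

$$\lambda_c(\nu,0)=\tfrac\ell2\ \ (\nu>2),\qquad\lambda_c(\nu,\tfrac\pi2)=\lambda_c(2,\omega)=-\tfrac\ell2,\qquad\lambda_c(\nu,\omega)\le-\tfrac\ell2\ \ (\nu<2).$$

For the electric gauging $\alpha=0$ this reads:

| | one brane, $\varphi>0$ | no hair | one brane, $\varphi<0$ |
|---|---|---|---|
| $\nu>2$ | $\lambda<\ell/2$ | $\lambda=\ell/2$ | $\lambda>\ell/2$ |
| $\nu=2$ | $\lambda<-\ell/2$ | $-\ell/2\le\lambda\le\ell/2$ | $\lambda>\ell/2$ |
| $1<\nu<2$ | $\lambda<\lambda_c$ | $\lambda_c\le\lambda\le\ell/2$ | $\lambda>\ell/2$ |

In particular, the solution of [4] is the only hairy brane at its coupling. For $\nu\le2$ there is none at that coupling, but there is one at every sufficiently large $|\lambda|$.

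### 3.1 Flow equations

With $H=\partial_uA$, the field equations are

$$\begin{gathered}2\partial_uH=-(\partial_u\varphi)^2,\qquad\partial_u(e^{3A}\partial_uf)=0,\qquad\partial_u(e^{3A}f\partial_u\varphi)=-e^{3A}P',\\ 3fH^2+H\partial_uf-\tfrac12f(\partial_u\varphi)^2=P.\end{gathered}\tag{3.2}$$

The first equation and (3.1) give $H\ge1$. So $A$ is a good coordinate, and we denote $d/dA$ by a dot. Up to normalization, the phase variables of [14] are

$$p=-\dot\varphi,\qquad Y=\dot f/f.$$

We also set $z=3-\frac12p^2$ and $Z=z+Y$. Equations (3.2) become

$$\dot\varphi=-p,\qquad\dot p=Z(U-p),\qquad\dot Y=-ZY,\qquad fH^2Z=P.\tag{3.3}$$

On a black brane $Y>0$, and $\tau=1/Y$ vanishes linearly at the horizon. Let $\varphi_h$ be the horizon value of the dilaton. The last equation in (3.2) requires $P(\varphi_h)>0$. Since $\dot\tau=Z\tau=1+z\tau$, the solutions regular at $\tau=0$ obey

$$p(\tau)=\frac1\tau\int_0^\tau U\big(\varphi(\tau')\big)\,d\tau',\qquad\varphi(\tau)=\varphi_h-\int_0^\tau\frac{p\,d\tau'}{1+z\tau'}.\tag{3.4}$$

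Thus $p$ is the running average of $U$. The contraction principle gives a unique local solution, smooth in $\tau$ and $\varphi_h$.

A shift of $A$ rescales $T$ and leaves $\lambda$ unchanged. We may therefore put the horizon at $A=0$ and label solutions by $\varphi_h$, as in [15].

If $\varphi_h=0$ or $\varphi_h=\varphi_*$, the dilaton is constant. If $\varphi_h>\varphi_*$, the scalar equation in (3.2) makes $\varphi$ increase forever, which violates (3.1). Up to duality, only $0<\varphi_h<\varphi_*$ remains.

### 3.2 Existence

Fix $\varphi_h\in(0,\varphi_*)$. While $\varphi>0$, equation (3.4) gives $0<p\le\sup U<\sqrt6$. So $\varphi$ decreases and $z$ has a positive lower bound.

**The dilaton never reaches zero.** Let $\bar p=p_+$ for $\nu>2$, and $\bar p=p_-$ for $\nu\le2$. By (3.3), any flow satisfies

$$p'=(1-U/p)(z+Y).\tag{3.5}$$

By Section 2.3, $\bar p$ solves this equation with $\bar Y\le0$, and the constraint gives $\bar Z>0$ on $(0,\varphi_*)$. Since $\bar p'>0$, it follows that $\bar p>U$.

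At the horizon $p=U<\bar p$. At a first contact with $\bar p$ we would have

$$p'-\bar p'=(1-U/\bar p)(Y-\bar Y)>0.$$

Then $p>\bar p$ at slightly larger $\varphi$, that is, earlier on the flow. This is a contradiction, so

$$p<\bar p(\varphi)=\varphi+O(\varphi^2).\tag{3.6}$$

Hence $\varphi$ stays positive and the solution exists for all $\tau$, with $A\to\infty$. If $\varphi$ had a positive limit, (3.4) would give a positive limit for $p=-\dot\varphi$, which is impossible. Therefore $(\varphi,p,Y)\to0$.

**Asymptotics.** The origin is a sink of the first three equations in (3.3), with eigenvalues $-1,-2,-3$. The scalar equation reads

$$\ddot\varphi+3\dot\varphi+2\varphi=(\tfrac12p^2-Y)(U-p)+2\varphi-3U.$$

Because $3U=2\varphi+O(\varphi^3)$, the right side has no quadratic terms in $(\varphi,p)$. Variation of constants gives

$$\varphi=\varphi_0e^{-A}+\varphi_1e^{-2A}+O(e^{-3A}),\qquad Y\sim Y_\infty e^{-3A}.$$

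The coefficients depend smoothly on the initial point in the basin of the sink, and the expansion can be differentiated. By (3.6), $\ln(e^A\varphi)$ is bounded below, so $\varphi_0>0$. Thus $\lambda(\varphi_h)=\varphi_1/\varphi_0^2$ is smooth, and $p=\varphi+\lambda\varphi^2+O(\varphi^3)$.

The metric is recovered from

$$H=\exp\Big(\tfrac12\int_A^\infty p^2\,dA\Big),\qquad f=\exp\Big(-\int_A^\infty Y\,dA\Big).\tag{3.7}$$

The ratio $fH^2Z/P$ is constant along the flow and tends to 1, so the constraint holds. Each $\varphi_h\in(0,\varphi_*)$ therefore gives a black brane.

### 3.3 Monotonicity of the coupling

We now prove that $d\lambda/d\varphi_h>0$. Let $\psi=\partial\varphi/\partial\varphi_h$ at fixed $A$, so that $\psi=1$ at the horizon.

Equations (3.3) give $\dot Z/Z=3-Z+\frac12p^2-pU$. Varying this, one finds that $\partial_{\varphi_h}\ln Z-(U-p)\psi$ obeys the same equation $\dot y=-Zy$ as $Y$. It is bounded at the horizon, where $Y$ diverges, so it vanishes. The varied scalar equation is then

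$$\mathcal L\psi\equiv\ddot\psi+Z\dot\psi+ZM\psi=0,\qquad M=U'+(p-U)^2.\tag{3.8}$$

Differentiating the equation for $p$ gives $\mathcal Lp=-Y\dot p$. Introduce

$$K=\frac{\psi\dot p-p\dot\psi}Y,\qquad\chi=\frac\psi p.$$

They satisfy

$$\dot K=-\dot p\,\psi,\qquad\dot\chi=-\frac{YK}{p^2},\qquad K\big|_{A=0}=0.\tag{3.9}$$

Since $\dot K=O(e^{-2A})$, $K$ has a limit $K_\infty$. Inserting the boundary expansions into $K$ gives

$$\frac{d\lambda}{d\varphi_h}=\frac{Y_\infty K_\infty}{\varphi_0^3}.\tag{3.10}$$

It remains to show that $K_\infty>0$. We use $b=1-U/p$, which vanishes at the horizon and obeys

$$\dot b=U'-Zb(1-b).\tag{3.11}$$

#### Case $\nu\le2$

By (2.3) and (3.4), $p^2<2/3$, so $Z>8/3$. At $b=1/2$ we would have $\dot b=U'-Z/4<0$. Hence $b<1/2$, that is, $p<2U$. It follows that

$$M=U'+U^2+p(p-2U)\le\tfrac23 .$$

The ratio $v=\dot\psi/\psi$ starts at $-M\ge-2/3$ and obeys $\dot v=-v^2-Z(v+M)$. At $v=-4/3$ we would have

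$$\dot v>-\tfrac{16}9+\tfrac83\cdot\tfrac23=0 .$$

So $v>-4/3$, and $\psi\ge e^{-4A/3}$. In particular $\psi$ has no zero, its $e^{-A}$ coefficient is positive, and $\chi$ has a positive limit $\chi_\infty$.

Equations (3.9) imply

$$\frac d{dA}\Big(\frac K\chi+\frac{p^2}2\Big)=\frac{YK^2}{\psi^2}\ge0 .$$

Comparing the horizon with the boundary gives $K_\infty\ge\frac12\chi_\infty U(\varphi_h)^2>0$.

#### Case $\nu>2$

Here we do not try to exclude a zero of $\psi$. Instead we show that any zero lies too far from the horizon to bring $K$ back to zero.

By (2.2), $U$ decreases along the flow. Then (3.4) gives $p>U$, so $0<b<1$ and $\dot p<0$ outside the horizon. Define $S=p\psi/K$. Equations (3.9) and (3.11) become

$$\tau\partial_\tau S=-\frac1{1+z\tau}-bS(S+2),\qquad\tau\partial_\tau b=\frac{\tau U'}{1+z\tau}-b(1-b).\tag{3.12}$$

Near the horizon,

$$b\simeq\tfrac12U'(\varphi_h)\,\tau,\qquad S\simeq\frac2{U'(\varphi_h)\,\tau}.$$

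While $S>0$, $K$ is positive and increasing. So $K$ can return to zero only if $S\to-\infty$.

The function $z_U=3-\frac12U^2$ is positive and increases with $\tau$. Define $\tau_0$ by $\tau_0z_U(\tau_0)=1/4$, and put $\sigma=\tau/\tau_0$.

**Inner region, $\sigma\le1$.** By (2.2), $\tau U'<2\tau z_U\le\sigma/2$. Initially $b<\sigma/3$. At a first contact with $\sigma/3$ we would have $1-b\ge2/3$, and hence

$$\sigma\partial_\sigma b\le\frac\sigma2-\frac{2\sigma}9<\frac\sigma3 .$$

This excludes the contact, so $b<\sigma/3$ throughout the region.

Similarly, $S>2/\sigma-2$ initially. At a first contact we would have

$$\sigma\partial_\sigma S\ge-1-\frac\sigma3\Big(\frac2\sigma-2\Big)\frac2\sigma=\frac13-\frac4{3\sigma}>-\frac2\sigma=\sigma\partial_\sigma\Big(\frac2\sigma-2\Big).$$

This contact is also excluded. Thus $S>0$ for $\sigma\le1$.

**Outer region, $\sigma\ge1$.** Splitting the average (3.4) at $\tau_0$ gives

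$$p\le\frac{\sqrt6}\sigma+\Big(1-\frac1\sigma\Big)U\big|_{\tau_0}.$$

As a function of $p>0$, $z$ is decreasing and concave, and it vanishes at $\sqrt6$. Therefore $z\ge(1-1/\sigma)z_U(\tau_0)$, that is, $z\tau\ge(\sigma-1)/4$.

By (3.12), $S$ can cross zero only downward, and so at most once. While $-2\le S\le0$, the term $-bS(S+2)$ is nonnegative. Hence

$$S\ge-\int_1^\infty\frac{4\,d\sigma}{\sigma(\sigma+3)}=-\tfrac43\ln4\equiv-\gamma,\qquad\gamma<2 .\tag{3.13}$$

So $S$ never reaches $-2$. Consequently $K>0$ everywhere outside the horizon, and $\psi$ has at most one zero.

Finally, $d\ln K/d\ln p=-S\le\gamma$, so $K\ge\text{const}\cdot p^\gamma$ near the boundary. If $K_\infty$ vanished, (3.9) would give $K=O(e^{-2A})=O(p^2)$, contradicting $\gamma<2$. Hence $K_\infty>0$.

### 3.4 The range of the coupling

**Small hair.** At $\varphi_h=0$, equation (3.8) is the linear scalar equation on the Schwarzschild brane. Its regular solution is

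$$\psi=e^{-A}\,{}_2F_1\big(\tfrac13,\tfrac13;1;1-e^{-3A}\big)=\frac{\Gamma(1/3)}{\Gamma(2/3)^2}e^{-A}+\frac{\Gamma(-1/3)}{\Gamma(1/3)^2}e^{-2A}+\dots$$

Smooth dependence on $\varphi_h$ then gives

$$\lambda\simeq-\frac{3\,\Gamma(2/3)^5}{\Gamma(1/3)^4\,\varphi_h}\to-\infty\qquad(\varphi_h\to0^+).$$

**Large hair.** Let $\varphi_h\to\varphi_*$, with $\varphi$ in a compact subset of $(0,\varphi_*)$. Then $Y\to0$. For $\varphi_*=\infty$ this follows from $\varphi_h-\varphi\le\sqrt6\,\tau$. For finite $\varphi_*$ it follows from continuity, because the solution with $\varphi_h=\varphi_*$ is constant.

The function $p$ is bounded above by $\sup_{[\varphi,\varphi_*)}U$. It is also bounded away from zero. Indeed, if $p$ were very small somewhere, the equation $(p^2/2)'=(p-U)Z$ would drive it to zero at slightly larger $\varphi$, before the horizon is reached.

A subsequence therefore converges to a solution $p_c$ of (3.5) with $Y=0$. It satisfies $0<p_c\le\bar p$ and $p_c\le\sup_{[\varphi,\varphi_*)}U$. This trajectory also enters the sink with $\varphi_0>0$, so $p_c=\varphi+\lambda_c\varphi^2+O(\varphi^3)$ for a finite $\lambda_c$. By continuity in the basin and by monotonicity, $\lambda(\varphi_h)\to\lambda_c$.

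Thus $\varphi_h\mapsto\lambda$ is a bijection from $(0,\varphi_*)$ onto $(-\infty,\lambda_c)$. The duality sends $\lambda\to-\lambda$, and part (a) follows.

**The smallest superpotential.** Put $z_c=3-\frac12p_c^2$ and $W_c=2\sqrt{P/z_c}$. Then $p_c=2W_c'/W_c$ and $\frac12W_c'^2-\frac34W_c^2=V$, and $W_c$ has the expansion stated in (b).

Let $\widetilde W>0$ be any $C^1$ function on $(0,\varphi_*)$ with

$$\tfrac12\widetilde W'^2-\tfrac34\widetilde W^2\le V.\tag{3.14}$$

The ratio $\rho=W_c/\widetilde W$ satisfies $\rho^2z_c\le3$. Wherever $\rho>1$,

$$(\ln\rho)'\ge\sqrt{\tfrac12(3-z_c)}-\sqrt{\tfrac12(3-\rho^2z_c)}\ge\frac{z_c(\rho^2-1)}{2\sqrt6}.$$

Suppose $\rho>1$ at some point. If $\varphi_*=\infty$, then $\rho$ becomes unbounded, since $z_c$ has a positive lower bound. If $\varphi_*<\infty$, then $\rho$ increases while $z_c\to3$. Both outcomes contradict $\rho^2z_c\le3$. Hence $W_c\le\widetilde W$, which proves (b).

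**Explicit values.** By the Cauchy–Schwarz inequality, (3.14) holds for

$$\widetilde W=\big(\cos^2\!\omega\,W_+^2+\sin^2\!\omega\,W_-^2\big)^{1/2}=2+\tfrac12\varphi^2+\tfrac\ell6\cos2\omega\,\varphi^3+\dots$$

This gives $\lambda_c\le\frac\ell2\cos2\omega$. For $\nu\le2$, the bound $p_c\le p_-$ gives $\lambda_c\le-\ell/2$.

When $\varphi_*=\infty$, the comparison above applies to any superpotential whose $p$ is positive and stays bounded away from $\sqrt6$. Such a superpotential is therefore minimal and equals $W_c$. There are two explicit cases:

- $W_+$ qualifies for $\omega=0$ and $\nu>2$, since $p_+<(\nu+1)\ell<\sqrt6$.
- $W_-$ qualifies for $\omega=\pi/2$, since $p_-<(\nu-1)\ell<\sqrt2$. It also qualifies for $\nu=2$, where $Q$ is even.

Equation (2.4) now gives the values in (c). This completes the proof of Theorem 1. ∎

## 4 Holographic applications

We take $\varphi>0$ in Sections 4.1 and 4.2. The other branch follows by duality.

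### 4.1 Thermal superpotential, $\beta$-function and entropy

With the definitions of [4], the flow at coupling $\lambda$ has

$$W(\varphi)=2\exp\Big(\tfrac12\int_0^\varphi p\,d\varphi\Big),\qquad\beta(e^\varphi)=-p\,e^\varphi,\qquad\mathcal C=\frac{4\,\mathcal C_0}{W^2}.$$

At fixed $\varphi$, one has $\partial p/\partial\varphi_h=YK/p$. For $\nu>2$ this is positive, so the $\beta$-functions of different couplings never cross. For example, if $\alpha=0$ and $|\lambda|<\ell/2$, then

$$p_-(\varphi)<p(\varphi)<p_+(\varphi)$$

outside the horizon of the exact solution. The exact thermal flow of [4] and the supersymmetric flow enclose all these flows.

The temperature and entropy density are $4\pi T=P(\varphi_h)/H_h$ and $s=1/4G$, with the horizon at $A=0$. The ratio of $s$ to the Schwarzschild value at the same temperature is therefore $\kappa=9H_h^2/P(\varphi_h)^2$. Varying (3.7) and integrating by parts gives

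$$\frac{d\ln\kappa}{d\varphi_h}=-2\int_0^\infty p\,\dot\psi\,dA-2U(\varphi_h)=2\int_0^\infty\dot p\,\psi\,dA=-2K_\infty<0 .$$

Since $Y_\infty=e^{3A}\partial_uf=16\pi GTs$, equation (3.10) yields

$$T\,\frac{\partial s}{\partial\lambda}\Big|_T=-\frac{\varphi_0^3}{8\pi G}.\tag{4.1}$$

The bound $\kappa<1$ is known [13]. Here we find that $\kappa$ decreases strictly along the entire branch.

### 4.2 Stability

*Every hairy black brane of Theorem 1 has exactly one exponentially growing plane-symmetric mode.*

To see this, keep $A$ as a coordinate and let $f$, $H$ and $\varphi$ depend on $t$. With $Z=3+\partial_A\ln(fH)$, the equation $\Box A=-V$ still reads $fH^2Z=P$. The mixed Einstein equation gives $\delta\ln(fH^2)=p\,\delta\varphi$. Hence $\delta Z=Z(U-p)\delta\varphi$, and the scalar equation becomes

$$\partial_t^2\,\delta\varphi=(fHe^A)^2\,\mathcal L\,\delta\varphi .$$

Set $dr_*=dA/(fHe^A)$, with $r_*\in(-\infty,0)$, and $\Psi=e^A\delta\varphi$. Growing modes are the negative eigenvalues of

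$$-\partial_{r_*}^2+(fHe^A)^2\,(Z-1-ZM).$$

The potential decays exponentially at the horizon and is bounded at $r_*=0$. The linearized boundary condition $\delta\varphi_1=2\lambda\varphi_0\delta\varphi_0$ is of Robin type, as in [16]. The function $e^Ap$ satisfies it.

We apply Sturm's oscillation theorem [17] to the zero-energy solution $\Psi=e^A\psi$, which is bounded at the horizon. The number of negative eigenvalues is the number of interior zeros of $\Psi$, plus one if $\partial_{r_*}\Psi/\Psi$ at the boundary lies below the Robin value. A zero at the boundary counts as $\partial_{r_*}\Psi/\Psi=-\infty$.

The difference from the Robin value is $\partial_{r_*}\chi/\chi$. By (3.9),

$$\partial_{r_*}\chi\big|_{r_*=0}=-Y_\infty K_\infty/\varphi_0^2<0 .$$

Section 3.3 leaves two possibilities. If $\psi$ has no zero, then $\chi>0$ and the boundary term contributes one. If $\psi$ has one zero, then $\chi$ is negative at the boundary and that term contributes nothing. The count is one in both cases.

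This includes the exact planar solution of [4]. An instability of the spherical solutions was found in [6].

### 4.3 Exact flows with two couplings

Consider two vector multiplets with prepotential

$$\mathcal F=-\frac i4\prod_{i=1}^3(\mathcal X^i)^{a_i/2},\qquad a_i>0,\qquad\sum_ia_i=4,$$

and electric FI terms $\theta_i=a_i/4$. Write $\mathcal X^i=e^{\varphi_i+i\vartheta_i}$, with $\sum a_i\varphi_i=\sum a_i\vartheta_i=0$. Then

$$e^{-\mathcal K}=\tfrac14\sum a_i\cos2\vartheta_i,\qquad\mathcal W=\tfrac14e^{\mathcal K/2}\sum a_i\mathcal X^i.$$

The symmetry $\vartheta_i\to-\vartheta_i$ makes the truncation $\vartheta_i=0$ consistent. With $X_i=e^{\varphi_i}$, the formula $V=g^{i\bar\jmath}\mathcal D_i\mathcal W\,\mathcal D_{\bar\jmath}\overline{\mathcal W}-3|\mathcal W|^2$ gives

$$\frac{\mathscr L}{\sqrt{-g}}=\frac R2-\frac14\sum a_i(\partial\varphi_i)^2-V,\qquad V=\frac14\Big[\sum a_iX_i^2-\Big(\sum a_iX_i\Big)^2\Big].\tag{4.2}$$

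Setting $a_2=0$ and $a_{1,3}=2\pm2/\nu$ recovers (2.1) at $\omega=0$.

We use an ansatz built from linear functions and a quartic polynomial, a structure familiar from [6,18].

**Theorem 2.** *Let $a_1>2$, $0<a_2<1$ and $a_3>1$, and put $c_i=a_i-1$. For any $q_1>0$, define*

$$q_3=\frac{c_1c_3+\sqrt{-c_1c_2c_3}}{c_3(c_1-1)}\,q_1,\qquad q_2=-\frac{c_1q_1+c_3q_3}{c_2},$$

$$h_i=r+q_i,\qquad\Pi=\prod_ih_i^{a_i}.$$

*Then*

$$ds^2=\Pi^{1/2}\big(-f\,dt^2+dx_1^2+dx_2^2\big)+\frac{dr^2}{\Pi^{1/2}f},\qquad f=\frac{r\,h_1h_2h_3}\Pi,\qquad X_i=\frac{h_i}{\Pi^{1/4}}\tag{4.3}$$

*is a neutral, asymptotically AdS black brane of (4.2). It has a regular horizon at $r=0$ and two linearly independent dilatons.*

*Proof.* All $q_i$ are positive, and by construction

$$\sum c_i=1,\qquad\sum c_iq_i=\sum c_iq_i^2=0.$$

Adjoin $h_0=r$ and $a_0=0$. These relations then say

$$\sum_{i=0}^3(1-a_i)\,h_i^n=0,\qquad n=0,1,2.\tag{4.4}$$

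Let $D=h_0h_1h_2h_3$ and $e^{4A}=\Pi$. On functions of $r$, the wave operator is $\Box=\Pi^{-1/2}\partial_rD\,\partial_r$. The independent field equations are

$$\partial_r^2e^A=-\tfrac14e^A\sum a_i(\partial_r\varphi_i)^2,\qquad\partial_r(\Pi\,\partial_rf)=0,$$

$$\Box A=-V,\qquad\Box\varphi_i=X_i^2-X_i\sum_ja_jX_j-V .$$

The first holds identically, because $\partial_r\varphi_i=1/h_i-\partial_rA$ and $\partial_rA=\frac14\sum a_i/h_i$.

For the second, note that $\Pi\,\partial_rf=D\sum_{i=0}^3(1-a_i)/h_i$ is a polynomial. By (4.4) it is bounded at infinity. It is therefore constant, with value $q_1q_2q_3$.

The last two equations are together equivalent to

$$\partial_r(D/h_i)=h_i^2-h_i\sum_ja_jh_j+\frac12\Big[\Big(\sum_ja_jh_j\Big)^2-\sum_ja_jh_j^2\Big],\qquad i=1,2,3.$$

Let $e_1$ and $e_2$ be the elementary symmetric polynomials of $h_0,\dots,h_3$. By (4.4), the right side is $e_2-h_i(e_1-h_i)$. This is the second elementary symmetric polynomial of the other three $h_j$, which equals the left side.

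All $h_i$ with $i\ge1$ are positive for $r\ge0$. The function $f$ has a simple zero at $r=0$ and tends to 1 at infinity.

Finally, suppose two of the $q_i$ coincided. Then (4.4) would be a Vandermonde system on at most three nodes, forcing the weight of $h_0$ to vanish. That weight is 1. So the $q_i$ are distinct, and $\ln(h_2/h_1)$ and $\ln(h_3/h_1)$ are linearly independent. ∎

An example is $a=(\frac{11}4,\frac18,\frac98)$ with $q\propto(1,3,7)$. The limit $a_2\to0$ gives the black hole of [4], and the condition $a_3>1$ becomes $\nu>2$.

The thermal superpotential $W=2H$, the flow of the couplings and the $c$-function are

$$W=\frac12\sum_i\frac{a_i}{X_i},\qquad\frac{d\varphi_i}{dA}=\frac2{WX_i}-1,\qquad\mathcal C=\frac{4\,\mathcal C_0}{W^2}.$$

The temperature and entropy density are

$$T=\frac{q_1q_2q_3}{4\pi\,\Pi(0)^{1/2}},\qquad s=\frac{\Pi(0)^{1/2}}{4G}.$$

Expanding $\varphi_i=\varphi_{i,0}e^{-A}+\varphi_{i,1}e^{-2A}+\dots$ gives

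$$\varphi_{i,1}=-\tfrac12\Big(\varphi_{i,0}^2-\tfrac14\sum_ja_j\varphi_{j,0}^2\Big).$$

This boundary condition is independent of $T$. It is the triple-trace deformation proportional to $\sum a_i\mathcal O_i^3$.

## 5 Discussion

The exact black hole of [4] is one point on a smooth branch of thermal flows, and the triple-trace coupling is a global coordinate on that branch. The branch starts at the Schwarzschild brane, where $\lambda\to-\infty$. It ends at the zero-temperature flow generated by the smallest superpotential. This branch and its dual contain every hairy brane of the model.

The end point is the critical superpotential that enters the energy bounds of [11]. The classification is therefore a sharp planar version, for this model, of the link between hair and negative energy proposed in [10]. It also explains the threshold $\nu=2$ found in [4]. As $\nu$ decreases to 2, the smallest superpotential of the electric theory switches from $W_+$ to $W_-$, and the coupling $-\ell/2$ leaves the allowed range.

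The uniqueness proof assumes no stability property. It needs only the inequalities (2.2) or (2.3) and a comparison flow, so it can be applied to other potentials with these features and the same expansion at the vacuum.

The results have three limitations. Theorem 1 concerns static, plane-symmetric solutions of the one-dilaton truncation. Outside the cases listed in part (c), $\lambda_c$ is characterized and bounded but not given in closed form. For two dilatons we have constructed exact flows, but we have not classified all solutions.
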